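\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\H{\mathcal H}
\def\dom{\mathcal D}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the commutator criteria for strong mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two criteria of Tiedra de Aldecoa assert that a discrete flow $\{U^N\}_{N\in\Z}$ or a
continuous flow $\{\e^{-itH}\}_{t\in\R}$ is strongly mixing on the orthocomplement of
the kernel of a time-averaged commutator. We prove each of them from a single
identity. For discrete flows, the identity reduces the criterion to the closability of
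the auxiliary operator. For continuous flows, it is read off from the resolvent by a
Laplace transform, and the modified auxiliary operator and the approximation procedure
of the earlier proofs are no longer needed.
\end{abstract}

\section{Introduction}

In \cite{Tie17}, Tiedra de Aldecoa showed that strong mixing can be detected by
averaging a commutator along the dynamics, and he applied this principle to skew
products, to horocycle flows and to operators on graphs. The main results of that
paper are two abstract criteria, one in discrete time and one in continuous time
\cite[Thms.~3.1~\&~4.1]{Tie17}. This note gives a shorter proof of the pair.

The criteria involve an auxiliary self-adjoint operator $A$ in a Hilbert space $\H$.
Given a unitary operator $U$ or a self-adjoint operator $H$ of class $C^1(A)$, one
forms the averages
$$
\frac1N\sum_{n=0}^{N-1}U^n\big([A,U]U^{-1}\big)U^{-n}
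\qquad\hbox{or}\qquad
\frac1t\int_0^t\d s\,\e^{isH}(H+i)^{-1}[iH,A](H-i)^{-1}\e^{-isH}.
$$
If they converge strongly to an operator $D$, then on $\ker(D)^\perp$ the flow tends
weakly to zero and has no eigenvector (Theorems \ref{thm_U} and \ref{thm_H}).

In \cite{Tie17} it is also assumed that $D^{-1}\eta(D)$ maps the domain $\dom(A)$ into
itself for all $\eta\in C^\infty_{\rm c}(\R\setminus\{0\})$. Richard and Tiedra de
Aldecoa \cite{RT19} removed this hypothesis by working with the vectors of $D\dom(A)$,
and they extended the criteria to representations of topological groups (see also
\cite{RT21}). Theirs is the simplest proof we know, and we keep their choice of
vectors. It consists of a three-term estimate for unitary operators of class $C^1(A)$
\cite[Prop.~2.1]{RT19} and of a much longer reduction of continuous flows to that
estimate \cite[Cor.~2.7]{RT19}. The reduction, which follows \cite{Tie17}, is needed
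because $\e^{-itH}$ may fail to be of class $C^1(A)$. It has four steps:
\begin{enumerate}
\item[(i)] $A$ is replaced by $\widetilde A:=(H+i)^{-1}A(H-i)^{-1}$, which is
essentially self-adjoint by \cite[Lemma~7.2.15]{ABG96};
\item[(ii)] $A$ is approximated by the bounded operators
$(i\varepsilon)^{-1}(\e^{i\varepsilon A}-1)$, for which a Duhamel formula is obtained
by differentiation;
\item[(iii)] the limit $\varepsilon\to0$ is taken under the integral, using the strong
convergence of the approximate commutators \cite[Lemma~6.2.3]{ABG96};
\item[(iv)] a core argument gives $\e^{-itH}\in C^1(\widetilde A)$.
\end{enumerate}
Georgescu, Larenas and Soffer prove a version of the same Duhamel formula by
approximating the group with powers of resolvents and estimating Riemann sums
\cite[Thm.~3.7]{GLS16}.

Our proof contains none of these steps. For continuous flows, we compare two scalar
functions of time, one of which is visibly bounded. The equality of their Laplace
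transforms is just the resolvent formula that gives a meaning to $[iH,A]$ in the
statement. Passing from resolvents to groups by uniqueness of the Laplace transform is
a routine device of semigroup theory \cite{ABHN11}, and the Duhamel formula itself is
known, so what we contribute here is the short route between them. For discrete flows,
we observe that an orbit starting in $D\dom(A)$ is, up to a vanishing error, the image
under $A$ of a sequence tending to zero.

The gain is not the same in the two cases. In discrete time, the argument of
\cite{RT19} was already brief and ours rests on the same cancellation. We replace the
estimate by one identity on one orbit, which is a streamlining and not a new
mechanism. In continuous time, where most of the work in the earlier proofs lies, the
steps (i)--(iv) are replaced by the single line \eqref{eq_laplace}.

The note is arranged as follows. Section \ref{sec_comm} fixes the definitions and
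records two textbook facts. Section \ref{sec_U} treats discrete flows and Section
\ref{sec_H} treats continuous flows.

We end with a question. The convergence of the averages in the strong topology is used
once in each proof. We do not know whether weak convergence would suffice.

\section{Commutators and resolvents}\label{sec_comm}

The scalar product of $\H$ is linear in its second argument. The arrow
$\rightharpoonup$ denotes weak convergence, and for vectors $o(1)$ refers to the norm.

Let $A$ be self-adjoint. A bounded operator $S$ is of class $C^1(A)$ when there is a
bounded operator $[A,S]$ with
\begin{equation}\label{eq_def}
\langle\varphi,[A,S]\psi\rangle
=\langle A\varphi,S\psi\rangle-\langle\varphi,SA\psi\rangle,
\qquad\varphi,\psi\in\dom(A).
\end{equation}
Taking complex conjugates shows that $S^*$ is then of class $C^1(A)$ too. Since
$A=A^*$, equation \eqref{eq_def} says that $S$ preserves $\dom(A)$ and that
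$[A,S]=AS-SA$ there.

Now let $H$ be self-adjoint with $R:=(H-i)^{-1}\in C^1(A)$. The commutator $[H,A]$ is
defined through the following standard result
\cite[Lemma~6.2.1~\&~Thm.~6.2.10(b)]{ABG96}, on which the earlier proofs also rely. The
form $\langle H\varphi,A\psi\rangle-\langle A\varphi,H\psi\rangle$ on
$\dom(H)\cap\dom(A)$ extends uniquely to a continuous form on $\dom(H)$, regarded as an
operator $[H,A]:\dom(H)\to\dom(H)^*$. Moreover, for all $z\in\C\setminus\R$ one has
$(H-z)^{-1}\in C^1(A)$ and
$$
\big[A,(H-z)^{-1}\big]=(H-z)^{-1}[H,A](H-z)^{-1}.
$$
The form $[iH,A]$ is Hermitian, so $B:=R^*[iH,A]R$ is bounded and self-adjoint. For
$\lambda>0$, put
$$
G_\lambda:=(\lambda+iH)^{-1}=\int_0^\infty\d t\,\e^{-\lambda t}\e^{-itH}.
$$
The case $z=i\lambda$ of the formula above reads
$[A,G_\lambda]=G_\lambda[iH,A]G_\lambda$. Since the resolvents of $H$ commute with each
other, this gives
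\begin{equation}\label{eq_res}
R^*[A,G_\lambda]R=G_\lambda BG_\lambda.
\end{equation}

The two facts below are classical, the second being Lerch's uniqueness theorem.

\begin{Lemma}\label{lem}
\begin{enumerate}
\item[(a)] Let $A$ be densely defined and closable. If $x_N\in\dom(A)$, $x_N\to0$ and
$\sup_N\|Ax_N\|<\infty$, then $Ax_N\rightharpoonup0$.
\item[(b)] Let $h:[0,\infty)\to\C$ be continuous, with at most linear growth. If
$\widehat h(\lambda):=\int_0^\infty\d t\,\e^{-\lambda t}h(t)$ vanishes for all
$\lambda>0$, then $h=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We have $\langle\psi,Ax_N\rangle=\langle A^*\psi,x_N\rangle\to0$ for $\psi$ in the
dense set $\dom(A^*)$, and the sequence $Ax_N$ is bounded.

(b) The function $u\mapsto u\,h(-\ln u)$ extends continuously to $[0,1]$, and its
$n$-th moment is $\widehat h(n+2)=0$. It vanishes by the Weierstrass approximation
theorem.
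\end{proof}

\section{Mixing of discrete flows}\label{sec_U}

We state the first criterion without the invariance hypothesis of \cite{Tie17}, prove
it, and illustrate how little the proof uses.

\begin{Theorem}[Discrete flows]\label{thm_U}
Let $A$ be self-adjoint and let $U\in C^1(A)$ be unitary. Suppose that the operators
$$
D_N:=\frac1N\sum_{n=0}^{N-1}U^n\big([A,U]U^{-1}\big)U^{-n}
$$
have a strong limit $D$ as $N\to\infty$. Then
\begin{enumerate}
\item[(a)] $\langle\varphi,U^N\psi\rangle\to0$ as $N\to\infty$, for all
$\varphi\in\ker(D)^\perp$ and $\psi\in\H$;
\item[(b)] the spectrum of the restriction of $U$ to $\ker(D)^\perp$ is purely
continuous.
\end{enumerate}
\end{Theorem}

Two observations come first. The operators $U$ and $U^{-1}=U^*$ preserve $\dom(A)$, so
\begin{equation}\label{eq_cob}
[A,U]U^{-1}=A-UAU^{-1}\quad\hbox{on }\dom(A).
\end{equation}
Thus $D_N$ and $D$ are bounded and self-adjoint, and $D\dom(A)$ is dense in
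$\ker(D)^\perp$. Also, $\|UD_NU^{-1}-D_N\|\le2\|[A,U]\|/N$, so $D$ commutes with $U$
and the restriction in (b) makes sense.

\begin{proof}[Proof of Theorem \ref{thm_U}]
(a) Let $\xi\in\dom(A)$ and $x_N:=N^{-1}U^{-N}\xi$. By \eqref{eq_cob}, the sum
defining $D_N\xi$ telescopes to $N^{-1}A\xi-U^NAx_N$. Hence
$$
Ax_N=-U^{-N}D\xi+o(1).
$$
Since $x_N\to0$, Lemma \ref{lem}(a) gives $U^{-N}D\xi\rightharpoonup0$. This is the
claim for $\varphi=D\xi$, and these vectors are dense in $\ker(D)^\perp$.

(b) An eigenvector $\varphi$ of $U$ satisfies
$|\langle\varphi,U^N\varphi\rangle|=\|\varphi\|^2$ for all $N$. By (a), it cannot lie
in $\ker(D)^\perp$.
\end{proof}

\begin{Remark}\label{rem_orbit}
The argument involves a single orbit, and it needs neither a self-adjoint $A$ nor a
bounded commutator. Let $A$ be densely defined and closable, and let $\xi$ be a vector
with $U^{-N}\xi\in\dom(A)$ for all $N\ge1$. If $N^{-1}U^NAU^{-N}\xi$ converges in norm
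to a vector $v$, then $Ax_N=U^{-N}v+o(1)$, and so $U^{-N}v\rightharpoonup0$.
\end{Remark}

\begin{Example}[Cocycles over a rotation]
Let $y$ be irrational, $b\in\Z\setminus\{0\}$, and $\eta:\T\to\R$ absolutely continuous
with $\eta'\in L^2(\T)$. In $L^2(\T)$, consider
$$
(U\xi)(x):=\e^{2\pi i(bx+\eta(x))}\xi(x+y)\qquad\hbox{and}\qquad A:=-i\,\d/\d x.
$$
Each $\xi\in\dom(A)$ is bounded and has its orbit in $\dom(A)$. The mean ergodic theorem
gives
$$
\frac1N\,U^NAU^{-N}\xi
=\frac1N\,A\xi-2\pi\Big(b+\frac1N\sum_{n=0}^{N-1}\eta'(\,\cdot+ny)\Big)\xi
\longrightarrow-2\pi b\,\xi.
$$
By Remark \ref{rem_orbit}, the powers of $U$ tend weakly to zero. This includes the
case of an unbounded $\eta'$, where $U\notin C^1(A)$ and \cite[Ex.~3.6]{Tie17} does not
apply. The conclusion itself is known: Iwanik, Lema\'nczyk and Rudolph \cite{ILR93}
obtained it for all absolutely continuous $\eta$.
\end{Example}

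\section{Mixing of continuous flows}\label{sec_H}

We turn to the second criterion, again without the invariance hypothesis. The operators
$R$, $B$ and $G_\lambda$ are those of Section \ref{sec_comm}.

\begin{Theorem}[Continuous flows]\label{thm_H}
Let $A$ and $H$ be self-adjoint with $(H-i)^{-1}\in C^1(A)$. Suppose that the operators
$$
D_t:=\frac1t\int_0^t\d s\,\e^{isH}(H+i)^{-1}[iH,A](H-i)^{-1}\e^{-isH}
$$
have a strong limit $D$ as $t\to\infty$. Then
\begin{enumerate}
\item[(a)] $\langle\varphi,\e^{-itH}\psi\rangle\to0$ as $t\to\infty$, for all
$\varphi\in\H$ and $\psi\in\ker(D)^\perp$;
\item[(b)] the spectrum of the restriction of $H$ to $\ker(D)^\perp$ is purely
continuous.
\end{enumerate}
\end{Theorem}

The integrand is $\e^{isH}B\e^{-isH}$, so $D_t$ and $D$ are bounded and self-adjoint,
and $D\dom(A)$ is dense in $\ker(D)^\perp$. Since
$\|\e^{irH}D_t\e^{-irH}-D_t\|\le2|r|\,\|B\|/t$ for $r\in\R$, the operator $D$ commutes
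with the flow. Hence $\ker(D)^\perp$ reduces $H$.

\begin{proof}[Proof of Theorem \ref{thm_H}]
(a) Let $\varphi,\xi\in\dom(A)$, so that $R\varphi,R\xi\in\dom(A)$. For $t\ge0$, set
\begin{align*}
f(t)&:=\int_0^t\d s\,\big\langle\varphi,\e^{-i(t-s)H}B\,\e^{-isH}\xi\big\rangle,\\
g(t)&:=\big\langle AR\varphi,\e^{-itH}R\xi\big\rangle
-\big\langle R\varphi,\e^{-itH}AR\xi\big\rangle.
\end{align*}
Both functions are continuous, $f$ is a convolution with $f(t)=O(t)$, and $g$ is
bounded. For $\lambda>0$, Fubini's theorem, \eqref{eq_res} and \eqref{eq_def} give in
turn
\begin{equation}\label{eq_laplace}
\widehat f(\lambda)
=\big\langle\varphi,G_\lambda BG_\lambda\xi\big\rangle
=\big\langle R\varphi,[A,G_\lambda]R\xi\big\rangle
=\widehat g(\lambda).
\end{equation}
So $f=g$ by Lemma \ref{lem}(b). As $f(t)=t\,\langle\varphi,\e^{-itH}D_t\xi\rangle$ and
$D_t\xi\to D\xi$, we get
$$
\big\langle\varphi,\e^{-itH}D\xi\big\rangle=t^{-1}g(t)+o(1)\longrightarrow0.
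$$
This is the claim for $\varphi\in\dom(A)$ and $\psi\in D\dom(A)$, and these sets are
dense in $\H$ and $\ker(D)^\perp$ respectively.

(b) An eigenvector $\psi$ of $H$ satisfies
$|\langle\psi,\e^{-itH}\psi\rangle|=\|\psi\|^2$ for all $t$. By (a), it cannot lie in
$\ker(D)^\perp$.
\end{proof}

\begin{Remark}
Formally, the identity $f=g$ follows by differentiating
$\e^{-i(t-s)H}R^*AR\,\e^{-isH}$ with respect to $s$. This computation applies $A$ to
vectors that have been moved by the flow, and the flow need not preserve $\dom(A)$. The
approximations in \cite{GLS16,RT19,Tie17} serve to get around this obstacle. In the
proof above it never arises: the functions $f$ and $g$ only involve $A$ acting on fixed
vectors, and the resolvents appearing in \eqref{eq_laplace} do preserve $\dom(A)$.
\end{Remark}

\begin{Example}[A flow that does not preserve $\dom(A)$]
Following \cite[Ex.~3.3]{GLS16}, let $H$ be multiplication by $1/x$ in $L^2(\R)$, and
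let $A:=-i\,\d/\d x$. Then $R$ is multiplication by $x(1-ix)^{-1}$, a function with
bounded derivative, so $R\in C^1(A)$. The operators $B$, $D_t$ and $D$ all equal
multiplication by $(1+x^2)^{-1}$, and Theorem \ref{thm_H} applies with
$\ker(D)=\{0\}$. However, if $\xi\in\dom(A)$, $\xi(0)\ne0$ and $s\ne0$, then
$\e^{-is/x}\xi(x)$ has no limit at the origin. Thus $\e^{-isH}\xi\notin\dom(A)$.
\end{Example}

\begin{thebibliography}{9}

\bibitem{ABG96}
W.~O. Amrein, A.~Boutet de Monvel and V.~Georgescu,
\emph{$C_0$-groups, commutator methods and spectral theory of $N$-body Hamiltonians},
Progress in Mathematics 135, Birkh\"auser, 1996.

\bibitem{ABHN11}
W.~Arendt, C.~J.~K. Batty, M.~Hieber and F.~Neubrander,
\emph{Vector-valued Laplace transforms and Cauchy problems}, second edition,
Birkh\"auser, 2011.

\bibitem{GLS16}
V.~Georgescu, M.~Larenas and A.~Soffer,
Abstract theory of pointwise decay with applications to wave and Schr\"odinger
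equations, arXiv:1411.5763.

\bibitem{ILR93}
A.~Iwanik, M.~Lema\'nczyk and D.~Rudolph,
Absolutely continuous cocycles over irrational rotations,
\emph{Israel J. Math.} 83 (1993), 73--95.

\bibitem{RT19}
S.~Richard and R.~Tiedra de Aldecoa,
Commutator criteria for strong mixing II. More general and simpler, arXiv:1510.00201.

\bibitem{RT21}
S.~Richard and R.~Tiedra de Aldecoa,
Decay estimates for unitary representations with applications to continuous- and
discrete-time models, arXiv:2109.00108.

\bibitem{Tie17}
R.~Tiedra de Aldecoa,
Commutator criteria for strong mixing, arXiv:1406.5777.

\end{thebibliography}

\end{document}
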